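\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\smallskip\refstepcounter{punct}{\bf\thepunct. #1.}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hie}{\operatorname{Hier}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\def\Th{\mathrm{Th}}
\def\cT{\mathcal T}\def\cA{\mathcal A}\def\cM{\mathcal M}
\def\cP{\mathcal P}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\la{\langle}\def\ra{\rangle}
\def\wh{\widehat}\def\wt{\widetilde}\def\ov{\overline}
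\def\le{\leqslant}\def\ge{\geqslant}
\def\sm{\smallskip}

\begin{document}

\begin{center}
\bf\Large
On spherical subgroups and spherical functions of groups of piecewise automorphisms of trees
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small Let $K$ be any group of automorphisms of a Bruhat--Tits tree $\cT_n$ that has noncompact closure. Let $G\supset K$ be any group of homeomorphisms of the boundary that locally belong to $K$. We show that a finite-dimensional irreducible unitary representation $\sigma$ of $K$ occurs in an irreducible unitary representation of $G$ at most $\dim\sigma$ times. In particular, $K$ is spherical in $G$; for instance, $\PSL(2,\Z)$ is spherical in the Thompson group. The bound is sharp, and noncompactness is necessary apart from a trivial exception. We also show that the normalized positive definite $\Aut(\cT_n)$-biinvariant functions on the group of all spheromorphisms form the Poulsen simplex. So the space of spherical functions of this group is homeomorphic to $\ell^2$.}

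\section{Introduction}

\punct{Groups of piecewise automorphisms}
Let $\cT_n$, $n\ge2$, be the homogeneous tree of valence $n+1$, and let $X$ be its boundary. The midpoint of an edge divides the tree into two {\it branches}, whose sets of ends are called {\it balls}. A subgroup $K\subset\Aut(\cT_n)$ is {\it bounded} if its orbits on vertices are finite, i.e., if its closure is compact.

For an arbitrary subgroup $K$ denote by $\Hie(K)$ the group of homeomorphisms of $X$ that agree near each point with some element of $K$. This is the topological full group of $K$. Here are the main examples.

\sm

1) For $K=\Aut(\cT_n)$ we get Neretin's group $\Hie(\cT_n)$ of spheromorphisms. The Burger--Mozes groups give the coloured Neretin groups of Lederle \cite{Led}.

2) The group $\PSL(2,\Z)$ acts simply transitively on oriented edges of $\cT_2$, and $\Hie(\PSL(2,\Z))$ is the Thompson group $\mathrm V$. The elements of $\mathrm V$ respecting the cyclic order on $X$ form the Thompson group $\Th\supset\PSL(2,\Z)$, often denoted by $T$.

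3) For $K=\PGL(2,\Q_p)$ we get the group of piecewise projective transformations of the $p$-adic projective line.

\punct{Sphericity}
We regard all groups as abstract groups, so no continuity of representations is assumed. A subgroup $K\subset G$ is {\it spherical} if $\dim H^K\le1$ for each irreducible unitary representation $\rho$ of $G$ in a Hilbert space $H$; here $H^K$ is the space of $K$-fixed vectors\footnote{Definition 1.1 of \cite{Ner} also asks that $K$ be the stabilizer of a vector in a faithful representation. For abstract groups one can always take $\ell^2(G/K)\oplus\ell^2(G)$. If $K$ is open in a locally compact group $G$, one can take $\ell^2(G/K)\oplus L^2(G)$.}. If $H^K$ is spanned by a unit vector $v$, then $\rho$ is a {\it spherical representation} and $\la\rho(g)v,v\ra$ is a {\it spherical function}.

Neretin proved that $\Aut(\cT_n)$ is spherical in $\Hie(\cT_n)$ for continuous representations (\cite{Ner-psl} and \cite[Theorem 1.2]{Ner}). He also obtained $\PSL(2,\Z)$-spherical representations of $\Th$ by restriction from $\Hie(\cT_2)$; for another source of $\PSL(2,\Z)$-fixed vectors, see Osborne, Stiegemann \cite{OS}. His proof of sphericity rests on the Howe--Moore property. This property fails for $\PSL(2,\Z)$ and for most other groups acting on trees.

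The paper \cite{Ner} asks whether the spherical functions on $\Hie(\cT_n)$ can be classified, and whether this group has type I. Caprace, Le Boudec, and Matte Bon \cite{CLM} answered the second question in the negative. For later work on representations of these groups, see \cite{DEGL}, \cite{Mor}.

\punct{The purposes of the paper}
Our main statement is the following.

\begin{theorem}\label{th:1}
Let $K\subset\Aut(\cT_n)$ be an unbounded subgroup, and let $G$ be a group with $K\subset G\subset\Hie(K)$. For any irreducible unitary representation $\rho$ of $G$ and any finite-dimensional unitary representation $\sigma$ of $K$,
\begin{equation}\label{eq:main}
\dim\Hom_K(\sigma,\rho)\le\dim\sigma.
\end{equation}
In particular, $K$ is spherical in $G$.
\end{theorem}

Neretin's theorem is the case $K=\Aut(\cT_n)$, $G=\Hie(\cT_n)$, $\sigma=1$. The inequality (\ref{eq:main}) has the form of the classical bound for multiplicities of $K$-types in linear semisimple Lie groups, although our $K$ is noncompact.

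\begin{corollary}
The subgroup $\PSL(2,\Z)$ is spherical in the Thompson groups $\Th$ and $\mathrm V$.
\end{corollary}

In Section 3 we show that neither the hypothesis nor the bound can be improved.

\begin{theorem}\label{th:2}
A subgroup $K\subset\Aut(\cT_n)$ is spherical in $\Hie(K)$ if and only if $K$ is unbounded or $\Hie(K)$ is Abelian.
\end{theorem}

\begin{proposition}\label{pr:sharp}
Let $\sigma$ be an irreducible unitary representation of $\PSL(2,\Z)$ with finite image. Then some spherical representation of $\mathrm V$ contains $\sigma$ exactly $\dim\sigma$ times.
\end{proposition}

Section 4 concerns the classification question. Denote by $\cP(G,K)$ the compact convex set of positive definite $K$-biinvariant functions $\Phi$ on $G$ with $\Phi(1)=1$, equipped with pointwise convergence. Consider the following form of the Tits independence condition:

\sm

(I) {\it If $k\in K$ preserves a ball $B$, then the map equal to $k$ on $B$ and to the identity outside $B$ belongs to $K$.}

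\sm

It holds for $\Aut(\cT_n)$, for the Burger--Mozes groups, and for $\PSL(2,\Z)$.

\begin{theorem}\label{th:3}
Let $K$ be unbounded and satisfy {\rm(I)}, and let $K\subsetneq G\subset\Hie(K)$. Then $\cP(G,K)$ is a metrizable Choquet simplex with more than one point. Its extreme points are the spherical functions, and they are dense in $\cP(G,K)$.
\end{theorem}

By Lindenstrauss, Olsen, and Sternfeld \cite{LOS}, there is only one such simplex up to affine homeomorphism, the {\it Poulsen simplex}. They also proved that its set of extreme points is homeomorphic to $\ell^2$, and that every metrizable Choquet simplex occurs as a closed face of it. Since $\ell^2$ is not $\sigma$-compact, we get the following.

\begin{corollary}
The space of $\Aut(\cT_n)$-spherical functions on $\Hie(\cT_n)$ is homeomorphic to $\ell^2$. It cannot be covered by countably many continuous families with $\sigma$-compact parameter spaces. The same is true for $\PSL(2,\Z)$-spherical functions on $\Th$.
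\end{corollary}

This determines the spherical dual as a topological space. It also excludes a classification by countably many series whose parameters range over manifolds, or over compact sets such as the Thoma simplex. It does not give a formula for every spherical function.

\sm

The proofs use several known ideas. Moving supports apart and passing to a weak limit is Neretin's argument \cite{Ner-psl}, \cite{Ner}. We replace the Howe--Moore property by the Jacobs--de Leeuw--Glicksberg theory \cite{dLG}. The counting in Subsect.~\ref{ss:reduction} adapts the multiplicity bound of H\o egh-Krohn, Landstad, and St\o rmer \cite{HLS} for ergodic actions of compact groups; cf.\ also \cite{DK}. Theorem \ref{th:3} is modelled on the classical approximation of invariant states of lattice systems by cutting the lattice into independent blocks, see \cite{Isr}. For the Poulsen simplex of traces on a free group, see \cite{OSV}.

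\punct{Some questions}
We leave the following questions open.

\sm

1) Are the spherical functions dense in $\cP(\Hie(K),K)$ for every {\it closed} unbounded $K$, for instance for $\PGL(2,\Q_p)$? Condition (I) cannot simply be omitted from Theorem \ref{th:3}, see the Addendum.

2) Is there a bound for the multiplicity with which a representation of the unitary principal series of $\Aut(\cT_n)$ occurs discretely in an irreducible representation of $\Hie(\cT_n)$?

\section{Sphericity and multiplicities}

\punct{Notation}
Let $K$ be unbounded. By Tits \cite[Proposition 3.4]{Tits}, a group of tree automorphisms without hyperbolic elements fixes a vertex, a midpoint of an edge, or an end. So we can choose points $\alpha,\beta\in X$ in one of the following ways.

\sm

(H) $\alpha$ and $\beta$ are the attracting and the repelling points of a hyperbolic element $h\in K$, and $K\alpha\ne\{\alpha,\beta\}$.

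(D) The same, but $K\alpha=\{\alpha,\beta\}$.

(P) $K$ has no hyperbolic elements and fixes the point $\alpha=\beta$.

\sm

Let $G\supset K$ be a group of homeomorphisms of $X$. Denote by $\Gamma_+$ (resp.\ $\Gamma_-$) the subgroup of elements of $G$ that are trivial near $\alpha$ (resp.\ near $\beta$). In this section we assume only that
\begin{equation}\label{eq:KG}
G=K\Gamma_+=K\Gamma_-.
\end{equation}
Taking inverses, we also have $G=\Gamma_\pm K$. Condition (\ref{eq:KG}) holds if $G\subset\Hie(K)$. Therefore Theorem \ref{th:1} is contained in the next proposition.

For a unitary representation $\rho$ of $G$ in $H$, let $P$ be the orthogonal projection to $H^K$. Set $\wh\rho(g)=P\rho(g)|_{H^K}$.

\begin{proposition}\label{pr:general}
Assume {\rm(\ref{eq:KG})}.

{\rm a)} For any $\rho$, the operators $\wh\rho(g)$ commute with each other.

{\rm b)} If $\rho$ is irreducible, then {\rm(\ref{eq:main})} holds for all finite-dimensional unitary $\sigma$.
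\end{proposition}

Let $H_0$ be the closed span of all finite-dimensional $K$-invariant subspaces of $H$, and let $Q$ be the orthogonal projection to $H_0$. It commutes with $\rho(K)$. Set
$$
\pi(k)=\rho(k)|_{H_0},\qquad \wt\rho(g)=Q\rho(g)|_{H_0}.
$$
Let $\cA_\pm$ be the von Neumann algebra in $H_0$ generated by all $\wt\rho(kak^{-1})$, where $k\in K$, $a\in\Gamma_\pm$. Both algebras are normalized by $\pi(K)$.

\begin{lemma}\label{l:commute}
In the cases {\rm(H)} and {\rm(P)}, the algebras $\cA_+$ and $\cA_-$ commute with each other.
\end{lemma}

\punct{Reduction of Proposition \ref{pr:general} to Lemma \ref{l:commute}}\label{ss:reduction}
Let $\tau$ be a direct sum of finite-dimensional unitary representations of $K$. The strong closure of $\tau(K)$ is a compact group. For an operator $x$, consider the average $x^\natural=\int uxu^{-1}\,du$ over this group. It commutes with $\tau(K)$. It lies in any von Neumann algebra that contains $x$ and is normalized by $\tau(K)$. Its restriction to the space of fixed vectors is the compression of $x$ to this space.

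\sm

{\sc The cases (H) and (P).} a) By (\ref{eq:KG}), each $\wh\rho(g)$ equals $\wh\rho(a)$ for some $a\in\Gamma_+$. So it is the restriction to $H^K$ of $\wt\rho(a)^\natural\in\cA_+$. In the same way it is the restriction of an element of $\cA_-$. It remains to apply the lemma.

\sm

b) We may assume $H_0\ne0$. Since $\rho$ is irreducible, the span of $\rho(G)$ is weakly dense in the algebra $\mathrm B(H)$ of bounded operators. We have $\wt\rho(ak)=\wt\rho(a)\pi(k)$ for $a\in\Gamma_\pm$, $k\in K$. Hence
\begin{equation}\label{eq:dense}
\text{each of the sets $\cA_+\pi(K)$, $\cA_-\pi(K)$ has weakly dense span in $\mathrm B(H_0)$.}
\end{equation}
An element of $\cA_+$ commuting with $\pi(K)$ also commutes with $\cA_-$. By (\ref{eq:dense}), it is a scalar.

Let $d=\dim\sigma$ and $\tau=\pi\otimes\ov\sigma$. The space $Z$ of $\tau$-fixed vectors in $H_0\otimes\C^d$ is isomorphic to $\Hom_K(\sigma,\rho)$. Let $\cM$ be the von Neumann algebra of all elements of $\cA_+\otimes\Mat_d(\C)$ commuting with $\tau(K)$. It preserves $Z$.

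For $A\in\cA_+$ and a matrix $M$, the operators $A\pi(k)\otimes M$ and $x=A\otimes M\ov\sigma(k)^{-1}$ have the same compression to $Z$. This compression is $x^\natural|_Z$, and $x^\natural\in\cM$. By (\ref{eq:dense}), the restriction map $\cM\to\mathrm B(Z)$ has weakly dense image. Being a normal $*$-homomorphism, it identifies $\mathrm B(Z)$ with a direct summand of $\cM$. Thus, for any integer $m$ with $1\le m\le\dim Z$, the algebra $\cM$ contains a $*$-subalgebra isomorphic to $\Mat_m(\C)$. We must show that $m\le d$.

Write $x\in\cM$ as a $d\times d$ matrix with entries $x^{pq}\in\cA_+$. The operator $\Tr x=\sum_p x^{pp}$ commutes with $\pi(K)$, so it is a scalar. We have
\begin{equation}\label{eq:Tr}
\Tr(x^*y)=\sum_{p,q}(x^{pq})^*y^{pq},\qquad
\Tr(xx^*)=\sum_{p,q}x^{pq}(x^{pq})^*.
\end{equation}
So $\Tr$ is a faithful positive functional on $\cM$. Diagonalizing its density matrix on $\Mat_m(\C)$, we choose matrix units $e_{ij}$ with $\Tr e_{ij}=\lambda_i\delta_{ij}$, $\lambda_i>0$. Set $x_{ij}=\lambda_j^{-1/2}e_{ij}$. Then
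$$
\Tr(x_{ij}^*x_{i'j'})=\delta_{ii'}\delta_{jj'},\qquad
\Tr(x_{ij}x_{ij}^*)=\lambda_i/\lambda_j.
$$
Consider the block operator $J=(x_{ij}^{pq})$, with rows indexed by $(p,q)$ and columns by $(i,j)$. By (\ref{eq:Tr}), $J^*J=1$. Therefore $JJ^*\le1$. Summing the $d^2$ diagonal blocks of $JJ^*$ and applying the Cauchy--Schwarz inequality, we get
$$
d^2\ge\sum_{i,j}\Tr(x_{ij}x_{ij}^*)=\sum_i\lambda_i\cdot\sum_j\lambda_j^{-1}\ge m^2.
$$

{\sc The case (D).} By (\ref{eq:KG}), $G\alpha=\{\alpha,\beta\}$. The stabilizers $G_\alpha\subset G$ and $K_\alpha\subset K$ have index 2 and fix $\beta$. The pair $G_\alpha\supset K_\alpha$ satisfies (\ref{eq:KG}) and falls under (H), so the proposition holds for it. Fix $s\in K\setminus K_\alpha$.

a) Let $P_\alpha$ be the projection to $H^{K_\alpha}$. The operators
$$
\tfrac12P_\alpha\bigl(\rho(g)+\rho(sgs^{-1})\bigr)P_\alpha,\qquad g\in G_\alpha,
$$
commute with each other and with $\rho(K)$. Their restrictions to $H^K$ are the operators $\wh\rho(g)$. Since $G=KG_\alpha$, the statement follows.

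b) If $\rho|_{G_\alpha}$ is irreducible, we use the inclusion $\Hom_K(\sigma,\rho)\subset\Hom_{K_\alpha}(\sigma,\rho)$. Otherwise, as for any subgroup of index 2, we have $H=H_1\oplus\rho(s)H_1$, where $H_1$ is irreducible under $G_\alpha$. The summand $\rho(s)H_1$ contains no nonzero $K$-invariant subspace. Therefore the projection to $H_1$ embeds $\Hom_K(\sigma,\rho)$ into $\Hom_{K_\alpha}(\sigma,H_1)$. The latter space has dimension at most $\dim\sigma$.
\hfill$\square$

\punct{Weak closures of semigroups}
The next lemma is a version of the Jacobs--de Leeuw--Glicksberg theorem \cite{dLG}.

\begin{lemma}\label{l:JLG}
Let $S$ be a nonempty subsemigroup generating a group $K$. Let $\rho$ be a unitary representation of $K$, and define $H_0$, $Q$ as above. Then the weak closure $\Sigma$ of $\rho(S)$ contains $\rho(k)Q$ for all $k\in K$.
\end{lemma}

{\sc Proof.} The set $\Sigma$ is a compact semigroup of contractions with separately continuous multiplication. Take a minimal nonempty closed left ideal $I\subset\Sigma$. By the Ellis--Numakura lemma, the compact semigroup $I$ contains an idempotent $E$. An idempotent contraction is an orthogonal projection.

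Let $x\in E\Sigma E\subset I$. By minimality, $\Sigma x=I$. So $yx=E$ for some $y\in\Sigma$, and then $(EyE)x=E$. Hence $E\Sigma E$ is a group with unit $E$. Its elements are contractions of $EH$ with contractive inverses, so they are unitary in $EH$. The weak and the strong topologies agree on unitary operators. Thus $E\Sigma E$ is a compact topological group.

For $s\in S$ and $u\in EH$ we have $\|E\rho(s)u\|=\|u\|$, whence $\rho(s)u\in EH$. So $\rho(s)$ maps $EH$ onto itself and acts there as an element of $E\Sigma E$. Since $S$ generates $K$, the same holds for all $\rho(k)$. In particular, $\rho(k)E\in\Sigma$. By the Peter--Weyl theorem, $EH\subset H_0$.

Conversely, every element of $\Sigma$ is isometric on each finite-dimensional $K$-invariant subspace. Applying this to $E$, we get $H_0\subset EH$. So $E=Q$.
\hfill$\square$

\punct{Proof of Lemma \ref{l:commute}}
Let $a\in\Gamma_+$, $b\in\Gamma_-$, $k\in K$, and $c=kbk^{-1}$. The generating sets of $\cA_\pm$ are closed under adjoints and under conjugation by $\pi(K)$. So it suffices to show that $\wt\rho(a)$ commutes with $\wt\rho(c)$. We will find a net $k_i\in K$ such that
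\begin{equation}\label{eq:net}
\rho(k_i)\to Q\ \text{weakly},\qquad \text{$a$ commutes with $k_ick_i^{-1}$.}
\end{equation}

Assume this is done, and let $u,w\in H_0$. Then
$$
\la\rho(a)\rho(k_i)\rho(c)\,\rho(k_i^{-1})u,\,w\ra
=\la\rho(c)\rho(k_i^{-1})\rho(a)u,\,\rho(k_i^{-1})w\ra.
$$
The operators $\rho(k_i^{-1})$ also converge weakly to $Q$. So $\rho(k_i^{-1})u\to u$ and $\rho(k_i^{-1})w\to w$ weakly, and hence in norm. In the limit we get the required identity
$$
\la\rho(a)Q\rho(c)u,w\ra=\la\rho(c)Q\rho(a)u,w\ra.
$$

{\sc The case (H).} Take disjoint neighborhoods $U_+\ni\alpha$ and $U_-\ni\beta$ such that $a$ is trivial on $U_+$ and $b$ is trivial on $U_-$. Set
$$
S=\{s\in K:\ s(X\setminus U_-)\subset U_+\}.
$$
This is a semigroup, since $U_+\subset X\setminus U_-$. It contains $h^m$ for large $m$. For $s\in S$ the element $sbs^{-1}$ is trivial outside $U_+$, so it commutes with $a$.

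We claim that the group $\la S\ra$ generated by $S$ is $K$. Let $r\in K$ and $r\alpha\ne\beta$. Choose neighborhoods $U_+'\ni\alpha$, $U_-'\ni\beta$ with $rU_+'\cap U_-'=\varnothing$. For large $m$,
$$
h^mrh^m(X\setminus U_-)\subset h^mrU_+'\subset h^m(X\setminus U_-')\subset U_+.
$$
Thus $r\in\la S\ra$. Now let $r\alpha=\beta$. By (H), there is $r_1\in K$ with $r_1\alpha\notin\{\alpha,\beta\}$. Neither $r_1$ nor $rr_1$ sends $\alpha$ to $\beta$, so again $r\in\la S\ra$.

By Lemma \ref{l:JLG}, there is a net $s_i\in S$ with $\rho(s_i)\to\rho(k)Q$. The net $k_i=s_ik^{-1}$ satisfies (\ref{eq:net}).

\sm

{\sc The case (P).} Now $a$ and $c$ are both trivial outside some ball $B\not\ni\alpha$. Let $L$ be the stabilizer of $B$ in $K$. It has infinite index, because $K$ is unbounded.

For $r\in K$ the balls $B$ and $rB$ both miss $\alpha$, so they are nested or disjoint. A strict inclusion would make all the balls $r^jB$ distinct, which is impossible for a non-hyperbolic $r$. Hence $rB\cap B=\varnothing$ for $r\notin L$, and then $a$ commutes with $rcr^{-1}$.

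The space $\ell^2(K/L)$ has no nonzero finite-dimensional invariant subspace. Indeed, the diagonal entries of the projection to such a subspace are equal and have a finite sum. Apply Lemma \ref{l:JLG} to $S=K$ and the representation $\rho|_K\oplus\ell^2(K/L)$. We get a net $k_i$ with $\rho(k_i)\to Q$ and $\la\delta_{k_iL},\delta_L\ra\to0$. Eventually $k_i\notin L$, and (\ref{eq:net}) holds.
\hfill$\square$

\sm

This completes the proofs of Proposition \ref{pr:general} and Theorem \ref{th:1}.

\section{Sharpness}

\punct{Proof of Theorem \ref{th:2}}
Let $G=\Hie(K)$. If $G$ is Abelian, then its irreducible unitary representations are one-dimensional, and $K$ is spherical. In view of Theorem \ref{th:1}, it remains to consider a bounded $K$ with non-Abelian $G$. We must find an irreducible representation with $\dim H^K\ge2$.

The group $G$ preserves each $K$-orbit in $X$. Since it is not Abelian, some orbit has at least three points. Let $\ov K$ be the compact closure of $K$. It fixes a vertex or a midpoint of an edge; denote this point by $o$.

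\sm

{\it The first case: $\ov K$ has an infinite orbit $Y\subset X$.} The group $G$ preserves $Y$ and its $\ov K$-invariant probability measure. For $m\ge2$, partition $X$ into balls according to the first $m$ vertices of the ray issuing from $o$. Let $\cD_m$ be the set of those balls that meet $Y$. It is a single $K$-orbit, and its cardinality $N_m$ tends to infinity. Hence every permutation of $\cD_m$ is induced by an element of $G$. Also, each element of $G$ permutes $\cD_m$ for all large $m$.

Let $H_m\subset L^2(Y\times Y)$ consist of the symmetric functions that are constant on each block $B\times B'$ with $B,B'\in\cD_m$, vanish on the blocks $B\times B$, and have zero integral in each variable. For $N_m\ge4$ this is the irreducible representation of the symmetric group of $\cD_m$ with Young diagram $(N_m-2,2)$. It is the complement of the permutation representation on points inside the permutation representation on two-element subsets.

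We have $H_m\subset H_{m+1}$, and the closure $H$ of the union is $G$-invariant. If an operator in $H$ commutes with $G$, then its compressions to the spaces $H_m$ are scalar, so the operator is scalar. Thus $H$ is irreducible.

The number $\dim H_m^K+1$ is the number of $K$-orbits on two-element subsets of $\cD_m$. The length of the common part of the rays from $o$ to two distinct points is $K$-invariant. It takes infinitely many values on the infinite compact set $Y$. Hence $\dim H^K=\infty$.

\sm

{\it The second case: all orbits of $\ov K$ in $X$ are finite.} Then they coincide with the $K$-orbits. The stabilizers of points are open subgroups of $\ov K$, and there are only countably many such subgroups. The points whose orbits have at least three elements form a nonempty open set, which is uncountable. So there are four distinct orbits $Y_1,\dots,Y_4$, isomorphic as $K$-sets, with at least three points each.

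Exchanging small balls, we can realize in $G$ any transposition of one $Y_i$ while fixing all other points of $\bigcup Y_i$. Let $F_i\subset\ell^2(Y_i)$ be the space of functions with zero sum. Then $F_1\otimes\dots\otimes F_4$ is an irreducible representation of $G$. The $F_i$ are isomorphic self-dual representations of $K$, so the space of $K$-fixed vectors is isomorphic to $\Hom_K(F_1\otimes F_1,F_1\otimes F_1)$. This space contains the identity and the flip. They are linearly independent, since $\dim F_1\ge2$.
\hfill$\square$

\punct{Proof of Proposition \ref{pr:sharp}}
Here and in Section 4 we use the following remark. {\it If $H^K$ is spanned by a $G$-cyclic vector, then the representation is irreducible.} Indeed, an intertwining operator multiplies this vector by a scalar, and so is itself scalar.

Let $K=\PSL(2,\Z)$. Let $N$ be the intersection of $\ker\sigma$ with the principal congruence subgroup of level 3. It is a torsion-free normal subgroup of finite index at least 12.

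\begin{lemma}
There is a subgroup $L\subset N$ of finite index whose normalizer in $K$ is $N$.
\end{lemma}

{\sc Proof of the lemma.} The connected trivalent graph $\Delta=N\backslash\cT_2$ has at least 4 vertices. So $\Hom(N,\Z)=H^1(\Delta,\Z)$ has rank at least 3. The group $K/N$ acts simply transitively on oriented edges of $\Delta$. For $k\ne1$ in $K/N$, the Hopf trace formula gives
$$
1-\operatorname{tr}\bigl(k|_{H^1(\Delta)}\bigr)=\#\{\text{fixed vertices}\}+\#\{\text{reversed edges}\}.
$$
Therefore $k$ does not act as $1$, i.e., the action on $H^1$ is faithful.

Suppose that $k$ acts as $-1$. Then $k$ is a central involution. Stabilizers of vertices have order 3, so by the formula $k$ reverses an edge. Being central, it reverses all edges. Then each vertex $x$ has only one neighbor, namely $kx$, and $\Delta$ has at most two vertices. This is a contradiction.

So no $k\ne1$ acts as a scalar. Choose $\chi\in\Hom(N,\Z)$ that is not an eigenvector of any such $k$. For a large prime $p$, the vectors $\chi$ and $k\chi$ are linearly independent modulo $p$ for all $k\ne1$. Take $L=\ker(\chi\bmod p)$.
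\hfill$\square$

\sm

For $g\in\mathrm V$ and $x\in X$ there is a unique $g_x\in K$ that agrees with $g$ near $x$. Let $Y=K/L$. The group $\mathrm V$ acts on the set of locally constant maps $f:X\to Y$ by
$$
(gf)(gx)=g_x\,f(x).
$$
Let $\rho$ be the representation in $\ell^2$ on this set. We identify $Y$ with the set of constant maps.

A nonconstant $f$ has a finite stabilizer in $K$, since this stabilizer permutes the finitely many maximal balls on which $f$ is constant. Hence $v=\sum_{y\in Y}\delta_y$ spans the space of $K$-fixed vectors, and its cyclic span $H$ is a spherical representation. For the same reason, $\ell^2(Y)$ is exactly the space of vectors fixed by the kernel of the action of $K$ on $Y$. So the projection $P'$ to $\ell^2(Y)$ preserves $H$.

Let $w_1,\dots,w_r\ne1$ generate $L$. Choose small balls $B_i$ such that the $2r$ balls $B_i$, $w_iB_i$ are pairwise disjoint and do not cover $X$. Let $g\in\mathrm V$ be equal to $w_i$ on $B_i$, to $w_i^{-1}$ on $w_iB_i$, and to the identity elsewhere. For $y\in Y$, the map $gy$ takes the values $y$ and $w_i^{\pm1}y$. It is constant if and only if $L$ fixes $y$. By the lemma, this means $y\in N/L$. Thus
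$$
\sum_{y\in N/L}\delta_y=P'\rho(g)v\in H.
$$
The $K$-translates of this vector span the regular representation of $K/N$. So $H$ contains $\sigma$ at least $\dim\sigma$ times, and Theorem \ref{th:1} gives equality.
\hfill$\square$

\section{A dense family of spherical functions}

In this section $K$ is unbounded and satisfies (I). We deform an arbitrary function $\Phi\in\cP(\Hie(K),K)$ into spherical functions by cutting the tree at random edges.

\punct{Terminology}
Let $R$ be a nonempty finite subtree with $r$ edges. Its complement consists of $(n-1)r+n+1$ branches. We call their balls the {\it outer balls} of $R$. Conversely, any partition of $X$ into at least three balls arises in this way from a unique subtree, obtained by deleting the corresponding branches (cf.\ \cite[Sect.~3]{Ner}). Notice that
\begin{equation}\label{eq:edge}
\begin{gathered}
\text{an edge lies in $R$ if and only if each of its two balls}\\
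\text{is a union of at least two outer balls of $R$.}
\end{gathered}
\end{equation}
We say that $R$ is a {\it core} of $g\in\Hie(K)$ if on each outer ball $g$ agrees with an element of $K$. Cores exist by compactness of $X$. A finite subtree containing a core is a core.

Let $W$ be a finite set of edges, and let $\cB_W$ be the set of the $2|W|$ balls they determine. The midpoints of these edges cut the tree into {\it pieces}. For a piece $C$, let $\partial C\subset\cB_W$ be the set of balls of the branches forming the complement of $C$. The balls in $\partial C$ are pairwise disjoint.

The sets $\partial C$ partition $\cB_W$, and this partition can be described without reference to the tree. Namely, the class of $B$ consists of $B$ and of the maximal elements among the balls of $\cB_W$ strictly contained in $X\setminus B$.

We say that $g\in\Hie(K)$ is {\it compatible} with $W$ if for each $B\in\cB_W$ there is $k_B\in K$ such that the sets $gB$ and $k_BB$ are equal. In this case $g\cB_W=\cB_{W'}$ for a set of edges $W'$, which we denote by $gW$. By the description above, $g$ induces a bijection $C\mapsto gC$ between the pieces of $W$ and of $gW$, with $\partial(gC)=g(\partial C)$. Define $g_C\in\Hie(K)$ by
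$$
g_C=k_B\ \text{ on each } B\in\partial C,\qquad g_C=g\ \text{ on the rest of $X$.}
$$
By (I), another choice of the elements $k_B$ multiplies $g_C$ on the right by an element of $K$.

If, moreover, $f$ is compatible with $gW$, then $fg$ is compatible with $W$. Also, $g^{-1}$ is compatible with $gW$. We may take
\begin{equation}\label{eq:cocycle}
(fg)_C=f_{gC}\,g_C,\qquad (g^{-1})_{gC}=(g_C)^{-1}.
\end{equation}

\punct{The functions $\Phi_t$}
Set
$$
\Phi^W(g)=\prod_C\Phi(g_C)
$$
if $g$ is compatible with $W$, and $\Phi^W(g)=0$ otherwise. This does not depend on the choices. Clearly, $|\Phi^W|\le1$ and $\Phi^\varnothing=\Phi$. Below we identify a subtree with its set of edges in expressions such as $W\cap R$ and $|R|$.

\begin{lemma}\label{l:core}
If $R$ is a core of $g$, then $\Phi^W(g)=\Phi^{W\cap R}(g)$.
\end{lemma}

{\sc Proof.} We can enlarge the core one edge at a time. So it suffices to show that $\Phi^{W\cup\{e\}}(g)=\Phi^W(g)$ when $W\subset R$ and $e$ is the edge of an outer ball $D$ of $R$.

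Let $g=k\in K$ on $D$. Then $g$ is compatible with $\{e\}$, and we take $k_D=k_{X\setminus D}=k$. If $g$ is not compatible with $W$, both sides vanish. Otherwise, the piece $C$ containing $e$ splits into pieces $C'$, $C''$ with $\partial C'=\partial C\cup\{D\}$ and $\partial C''=\{X\setminus D\}$. We have $g_{C'}=g_C$ and $g_{C''}=k$.
\hfill$\square$

\sm

For $0<t<1$ and a core $R$ of $g$, define
\begin{equation}\label{eq:Phit}
\Phi_t(g)=\sum_{W\subset R}(1-t)^{|W|}\,t^{|R|-|W|}\,\Phi^W(g).
\end{equation}
This is the expectation of $\Phi^W(g)$ when the edges of $R$ are included in $W$ independently with probability $1-t$. By Lemma \ref{l:core}, it does not depend on the core. We have $\Phi_t=1$ on $K$, and
\begin{equation}\label{eq:limit}
|\Phi_t(g)-\Phi(g)|\le2\bigl(1-t^{|R|}\bigr).
\end{equation}

\begin{lemma}\label{l:pd}
The function $\Phi_t$ is positive definite and $K$-biinvariant.
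\end{lemma}

{\sc Proof.} Let $g_1,\dots,g_m\in\Hie(K)$. Take a common core $R$ of all $g_j^{-1}$, and let $r=|R|$. The map $g_j^{-1}$ sends the outer balls of $R$ to the outer balls of a subtree $R_j$. Counting outer balls, we get $|R_j|=r$. The subtree $R_j$ is a core of each $g_i^{-1}g_j$. By (\ref{eq:edge}), if $g_i^{-1}g_j$ is compatible with $W\subset R_j$, then $g_i^{-1}g_jW\subset R_i$.

Consider all pairs $(j,W)$ with $W\subset R_j$. Write $(j,W)\sim(i,W')$ if $g_i^{-1}g_j$ is compatible with $W$ and sends it to $W'$. This is an equivalence relation. A class $\kappa$ contains at most one pair $(j,W_j)$ for each $j$, and all its sets $W_j$ have the same cardinality $w(\kappa)$. By (\ref{eq:Phit}),
$$
\Phi_t(g_i^{-1}g_j)=\sum_\kappa(1-t)^{w(\kappa)}\,t^{r-w(\kappa)}\,M^\kappa_{ij}.
$$
Here $M^\kappa_{ij}=\Phi^{W_j}(g_i^{-1}g_j)$ if both $i$ and $j$ occur in $\kappa$, and $M^\kappa_{ij}=0$ otherwise.

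Fix $(l,W_l)\in\kappa$. For $j$ occurring in $\kappa$, set $f_j=g_j^{-1}g_l$. Then $f_jW_l=W_j$ and $g_i^{-1}g_j=f_if_j^{-1}$. By (\ref{eq:cocycle}),
$$
M^\kappa_{ij}=\prod_C\Phi\bigl((f_i)_C\,((f_j)_C)^{-1}\bigr),
$$
where $C$ ranges over the pieces of $W_l$. Each factor is a positive semidefinite matrix in $i,j$. By the Schur product theorem, so is $M^\kappa$. Hence $\Phi_t$ is positive definite. Since it equals 1 on $K$, it is biinvariant.
\hfill$\square$

\begin{lemma}\label{l:cluster}
Let $a,b\in\Hie(K)$. If $k\in K$ tends to infinity in $\Aut(\cT_n)$, then
$$
\Phi_t(akb)\to\Phi_t(a)\,\Phi_t(b).
$$
\end{lemma}

{\sc Proof.} Fix cores $R_a$, $R_b$ of $a$, $b$. For each outer ball $D$ of $R_b$, fix $k_D\in K$ equal to $b$ on $D$. The balls $k_DD$ are the outer balls of a finite subtree. The distance $\ell$ from this subtree to $k^{-1}R_a$ tends to infinity. So eventually $k^{-1}R_a$ lies in the branch of one of the balls $k_DD$.

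For this $D$, the subtree $R=(kk_D)^{-1}R_a$ is a core of $akk_D$. It lies in the branch of $D$, at distance $\ell$ from $R_b$. Let $D'$ be the outer ball of $R$ whose branch contains $R_b$. Multiplying $akk_D$ on the left by an element of $K$, we get an element $a_1$ that has core $R$ and is trivial on $D'$. The element $b_1=k_D^{-1}b$ has core $R_b$ and is trivial on $D$. We have
$$
a_1\in KaK,\qquad b_1\in Kb,\qquad akb\in Ka_1b_1.
$$

Let $\gamma$ be the path of $\ell$ edges joining $R_b$ and $R$. We claim that
\begin{equation}\label{eq:factor}
\Phi^W(a_1b_1)=\Phi^W(a_1)\,\Phi^W(b_1)\qquad\text{if $W\cap\gamma\ne\varnothing$.}
\end{equation}
Take $e\in W\cap\gamma$. Let $A$ be its ball on the side of $R_b$, and let $A'=X\setminus A$. Then $a_1$ is trivial on $A$, and $b_1$ is trivial on $A'$.

Consider a piece $C$ on the side of $R_b$. One ball of $\partial C$ contains $A'$, and the others lie in $A$. So $a_1B=B$ and $a_1b_1B=b_1B$ for all $B\in\partial C$. Outside these balls, $a_1$ is trivial and $a_1b_1=b_1$. For pieces on the other side, the roles of the commuting elements $a_1$, $b_1$ are exchanged.

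Hence $a_1b_1$ is compatible with $W$ if and only if both $a_1$ and $b_1$ are. In that case we may take $(a_1b_1)_C=(b_1)_C$, $(a_1)_C=1$ on the first side, and $(a_1b_1)_C=(a_1)_C$, $(b_1)_C=1$ on the second. This proves (\ref{eq:factor}).

Now let $W$ be a random subset, as in (\ref{eq:Phit}), of a core of $a_1b_1$ containing $R_b\cup\gamma\cup R$. It misses $\gamma$ with probability $t^\ell$. By Lemma \ref{l:core}, the variables $\Phi^W(a_1)$ and $\Phi^W(b_1)$ depend on disjoint sets of edges, so they are independent. Taking expectations, we get
$$
|\Phi_t(akb)-\Phi_t(a)\,\Phi_t(b)|\le2t^\ell.
$$
The right-hand side tends to zero.
\hfill$\square$

\punct{Proof of Theorem \ref{th:3}}

{\it Metrizability.} Suppose that $g$, $g'$ have a common core and $gD=g'D$ for all its outer balls $D$. By (I), $g^{-1}g'\in K$. So $G/K$ is countable, and $\cP(G,K)$ is metrizable. It contains the constant 1 and the indicator function of $K$, which are distinct.

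\sm

{\it The simplex property.} Let $\Phi\ne0$ be positive definite and biinvariant. Write $\Phi(g)=\la\rho(g)v,v\ra$ with a cyclic vector $v\in H^K$. By Proposition \ref{pr:general}.a, the operators $\wh\rho(g)$ generate a commutative von Neumann algebra in $H^K$. It has the cyclic vector $v$, so it is maximal commutative. Restriction to $H^K$ embeds the commutant $\rho(G)'$ into the commutant of this algebra. Hence $\rho(G)'$ is commutative.

The positive definite functions dominated by $\Phi$ are exactly the functions $\la\rho(g)Av,v\ra$ with $A\in\rho(G)'$, $0\le A\le1$. This correspondence is an order isomorphism. So these functions are biinvariant and form a lattice. Taking $\Phi=\Psi_1+\Psi_2$, we see that any two elements $\Psi_1$, $\Psi_2$ of the cone over $\cP(G,K)$ have a greatest lower bound. This means that $\cP(G,K)$ is a Choquet simplex.

The same correspondence shows that $\Phi\in\cP(G,K)$ is extreme if and only if $\rho$ is irreducible. By Theorem \ref{th:1}, this holds if and only if $\Phi$ is spherical.

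\sm

{\it Density.} Let $\Phi\in\cP(G,K)$. Its extension by zero belongs to $\cP(\Hie(K),K)$. Form $\Phi_t$ and restrict it to $G$. By Lemma \ref{l:pd}, $\Phi_t(g)=\la\rho(g)v,v\ra$ for a representation $\rho$ of $G$ with a cyclic unit vector $v\in H^K$.

Since $K$ is unbounded, it contains a sequence $k_j$ tending to infinity. By Lemma \ref{l:cluster}, $\rho(k_j)$ converges weakly to the projection to $\C v$. Therefore $H^K=\C v$. So $\rho$ is irreducible, and $\Phi_t$ is a spherical function. By (\ref{eq:limit}), $\Phi_t\to\Phi$ as $t\to1$.
\hfill$\square$

\section*{Addendum. Two comments on the hypotheses}

{\bf A.1. Other spaces.} In the cases (H) and (D), the proof of Proposition \ref{pr:general} does not use the tree. Let $G\supset K$ be groups of homeomorphisms of a Hausdorff space $X$. Let $h\in K$ have distinct fixed points $\alpha$, $\beta$. Suppose that for any neighborhoods $U_+\ni\alpha$, $U_-\ni\beta$ we have $h^m(X\setminus U_-)\subset U_+$ for all large $m$. Then (\ref{eq:KG}) implies (\ref{eq:main}), by the same proof. For example, this applies to a non-elementary word-hyperbolic group acting faithfully on its boundary, regarded as a subgroup of its topological full group.

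\sm

{\bf A.2. On condition (I).} Let $h\in\Aut(\cT_n)$ be hyperbolic. Let $c\in\Aut(\cT_n)$ be an involution supported in a ball $B$ whose branch misses the axis of $h$. The balls $h^jB$ are disjoint, so $G=\la h,c\ra$ is the wreath product $(\Z/2\Z)\wr\Z$. Let $K$ be the kernel of the homomorphism $G\to\Z/2\Z$ given by $h\mapsto0$, $c\mapsto1$. It is unbounded. The element $c$ agrees with $c\cdot hch^{-1}\in K$ on $B$ and with the identity elsewhere, so $G\subset\Hie(K)$. But $K$ has index 2 in $G$, and $\cP(G,K)$ is a segment. So Theorem \ref{th:3}, unlike Theorem \ref{th:1}, does not hold for all unbounded subgroups.

\end{document}
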